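\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\E}{\mathbb E}
\newcommand{\calC}{\mathcal C}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the star theorem]{A short proof of the star theorem for bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Local-global convergence compares bounded-degree graphs through the distributions of their colored neighbourhoods, taken over all colorings and all radii. Szegedy recently proved that colored stars already determine this notion of convergence, for graphings as well as for finite graphs. We give a short proof of his theorem, based on two observations. The image of a neighbourhood in the set of colors satisfies a recursion that can be checked on stars, and a coloring is injective on a ball precisely when the ball and its image have the same size. The proof needs no lifting of walks, no closed-walk counts and no limit objects. It also bounds the distance between neighbourhood statistics linearly in terms of the distance between star statistics. A bound of the same kind is obtained for colored cherries.
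\end{abstract}

\maketitle

\section{Introduction}

Each notion of convergence in graph limit theory \cite{L} rests on a choice of what may be observed in a large graph. When the degrees are bounded, the basic choice is that of Benjamini and Schramm \cite{BS}: the ball of a fixed radius around a random vertex. Bollob\'as and Riordan \cite{BR} refined it by letting the vertices be colored arbitrarily and collecting all the distributions of colored balls that can arise. The resulting local-global convergence was developed by Hatami, Lov\'asz and Szegedy \cite{HLSz}, who showed that its limits can be represented by graphings.

A much smaller observation is the colored star, which consists of the color of a vertex and the multiset of colors of its neighbours. Smaller still is the colored cherry, which retains only two random neighbours. Szegedy \cite{Sz} proved that neither restriction changes the topology. The statement for stars had been announced by Backhausz and Szegedy \cite{BSz}, who used it to identify action convergence of graphings with local-global convergence.

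\begin{theorem*}[Szegedy]
Under a common degree bound, a sequence of graphings converges locally-globally if and only if its colored star statistics converge, and also if and only if its colored cherry statistics converge.
\end{theorem*}

The proof of the star theorem in \cite{Sz}, which is the only earlier one we know, runs as follows. Each vertex of a graphing is colored by a model of its neighbourhood, and this coloring is imitated on a second graphing. Walks in the models are lifted to the second graphing. The two graphings are shown to have the same expected numbers of closed walks, and from this one deduces that the lifts fit together into isomorphisms of balls. The compactness theorem of \cite{HLSz} then gives the result for sequences.

We argue in the opposite direction, from the graphing to the model. If the model is drawn on the set of colors, then the map in this direction does not have to be constructed: it is the coloring itself. A one-step recursion shows that this map is onto, on vertices and on edges. It is therefore an isomorphism as soon as the numbers of vertices agree, and the only invariant we need is the expected size of one ball. This replaces the whole analysis of walks. Moreover, the argument compares any two graphings with a linear loss (Theorem~\ref{thm:main}), so the compactness theorem is not needed either. Apart from routine measurability, the only result we quote is the Borel form of greedy coloring \cite{KST}, which is also used in \cite{Sz}.

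Several ideas are taken from \cite{Sz}: refining a coloring so that it separates nearby vertices, using local data as new colors, and applying a one-sided inequality in both directions. Our comparison of ball sizes is an analogue, for larger radii, of the comparison of average degrees that Szegedy makes for cherries. The recursion is the familiar rule by which a vertex learns its neighbourhood in distributed computing \cite{Lin}. A related result in ergodic theory is that weakly equivalent actions have the same distribution of stabilizers; see Ab\'ert and Elek \cite{AE} and Tucker-Drob \cite{TD}.

Section~\ref{sec:prelim} contains the definitions and the precise statement of the star theorem, which is proved in Section~\ref{sec:proof}. For completeness, Section~\ref{sec:cherry} treats cherries. There we follow Szegedy's argument, keeping track of the errors so that again no limit objects are required.

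\section{Graphings, neighbourhoods and stars}\label{sec:prelim}

Graphs are simple and undirected, and $[k]=\{1,\dots,k\}$. A degree bound $d\geq2$ is fixed for all graphings. We write $N(x)$ for the set of neighbours of $x$, and $B_t(x)$ and $B_t(U)$ for the sets of vertices within distance $t$ of a vertex $x$ and of a set $U$.

\begin{definition}[Graphing]
A \emph{graphing} $G=(X,\nu,E)$ consists of a Polish space $X$, a Borel probability measure $\nu$, and a Borel graph $(X,E)$ with degrees at most $d$, such that
\begin{equation}\label{eq:mtp}
 \int_A|N(x)\cap B|\,d\nu(x)=\int_B|N(x)\cap A|\,d\nu(x)
\end{equation}
for all Borel sets $A,B\subseteq X$. A \emph{coloring} of $G$ is a Borel map from $X$ to a finite set.
\end{definition}

This includes finite graphs with the uniform measure. Throughout, $G=(X,\nu,E)$ and $G'=(X',\nu',E')$ denote graphings, and a color set of size $K$ is identified with $[K]$ when convenient. The sets and maps that we define from colored balls are Borel by the Lusin--Novikov theorem \cite[Theorem 18.10]{K}, which enumerates the neighbours of a vertex by Borel functions.

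Let $f\colon X\to[k]$ be a coloring. Denote by $\gamma_{r,G,f}(x)$ the isomorphism type of the colored subgraph induced on $B_r(x)$, rooted at $x$. The \emph{star} $\st_{G,f}(x)$ is the pair formed by $f(x)$ and the multiset of colors $f(y)$, $y\in N(x)$. Let $\tau_r(G,f)$ and $\sigma(G,f)$ be the respective laws of these two objects for $x\sim\nu$, and put
\[
 \calQ_{k,r}(G)=\overline{\{\tau_r(G,f)\}_f},\qquad
 \calS_k(G)=\overline{\{\sigma(G,f)\}_f},
\]
where $f$ ranges over all colorings $X\to[k]$.

Laws on a finite set are compared in the total variation distance $d_{\TV}(\mu,\mu')=\max_A|\mu(A)-\mu'(A)|$, and sets of laws in the associated Hausdorff distance $d_H$. The non-empty closed sets of laws form a complete metric space under $d_H$.

\begin{definition}[Local-global convergence]
Graphings $G_1,G_2,\dots$ \emph{converge locally-globally} if the sequence $\calQ_{k,r}(G_n)$ converges with respect to $d_H$ for all $k\geq1$ and $r\geq0$.
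\end{definition}

The last assertion of the following theorem is the main theorem of \cite{Sz}.

\begin{theorem}[Star theorem]\label{thm:main}
For all $k\geq1$ and $r\geq0$ there is $K=K(d,k,r)$ such that any two graphings satisfy
\begin{equation}\label{eq:main}
 d_H\bigl(\calQ_{k,r}(G),\calQ_{k,r}(G')\bigr)
 \leq 3(d+1)^{2r+2}\,d_H\bigl(\calS_K(G),\calS_K(G')\bigr).
\end{equation}
A sequence of graphings $(G_n)$ converges locally-globally if and only if $\calS_k(G_n)$ converges for every $k\geq1$.
\end{theorem}

For maps $\varphi,\psi$ from probability spaces to the same finite set, we write $\varphi\approx_\varepsilon\psi$ if their laws are at distance at most $\varepsilon$. This holds, for instance, if they have the same domain and differ on a set of measure at most $\varepsilon$. The relation is preserved when a function is applied to both sides. For maps with values in $[0,M]$ it implies $|\E\varphi-\E\psi|\leq M\varepsilon$.

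We also record two standard facts about graphings.

\begin{lemma}\label{lem:standard}
Let $G$ be a graphing and $t\geq0$.
\begin{enumerate}[label=(\roman*)]
\item Every Borel set $U$ satisfies $\nu(B_t(U))\leq(d+1)^t\nu(U)$.
\item Some coloring $s\colon X\to[(d+1)^{2t}]$ is injective on every ball of radius $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:mtp},
\[
 \nu(B_1(U))\leq\nu(U)+\int_X|N(x)\cap U|\,d\nu
 =\nu(U)+\int_U|N(x)|\,d\nu\leq(d+1)\nu(U),
\]
and (i) follows by iteration. For (ii), join distinct vertices whose distance is at most $2t$. This Borel graph has degrees less than $(d+1)^{2t}$. Now use the fact that a Borel graph on a Polish space with degrees less than $q<\infty$ has a proper Borel $q$-coloring \cite[Proposition 4.6]{KST}.
\end{proof}

\section{Proof of the star theorem}\label{sec:proof}

There are two steps. We first show that star statistics control the images of neighbourhoods in the color set. We then count vertices to see that most of these images are isomorphic copies.

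\subsection{Shadows from star data}

Let $T_i(x)$ be the graph formed by the vertices and edges of all walks of length at most $i$ from $x$. Its vertex set is $B_i(x)$. Write $[a,b]$ for the graph consisting of $a$, $b$ and the edge between them, and let $[a,a]$ be the single vertex $a$. Splitting off the first step of a walk gives
\begin{equation}\label{eq:recursion}
 T_{i+1}(x)=T_0(x)\cup\bigcup_{y\in N(x)}\bigl([x,y]\cup T_i(y)\bigr).
\end{equation}

Let $c\colon X\to\Sigma$ be a coloring. The \emph{image} $c(T)$ of a subgraph $T$ has vertex set $c(V(T))$, and has the edge $c(u)c(v)$ whenever $uv$ is an edge of $T$ and $c(u)\neq c(v)$. It is an actual graph on a subset of $\Sigma$, not an isomorphism type. Taking images commutes with unions, and $c([x,y])=[c(x),c(y)]$.

\begin{definition}[Shadow]
For a fixed radius $R\geq1$, the \emph{shadow} of $x$ under $c$ is
\[
 \sh_c(x)=\bigl(c(T_0(x)),c(T_1(x)),\dots,c(T_R(x))\bigr).
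\]
It belongs to the finite set $\Lambda=\Lambda(\Sigma,R)$ of all sequences $(F_0,\dots,F_R)$ of graphs on subsets of $\Sigma$ in which $F_0$ is a single vertex.
\end{definition}

\begin{lemma}\label{lem:shadow}
Put $K=|\Lambda|$ and $M=(d+1)^R$, and let $\delta>d_H(\calS_K(G),\calS_K(G'))$. For every coloring $c\colon X\to\Sigma$ there is a coloring $c'\colon X'\to\Sigma$ with $\sh_c\approx_{M\delta}\sh_{c'}$.
\end{lemma}

\begin{proof}
The map $\sh_c$ is itself a coloring of $G$ with $K$ colors. Hence there is a coloring $m=(F_0,\dots,F_R)\colon X'\to\Lambda$ with
\[
 \st_{G,\sh_c}\approx_\delta\st_{G',m}.
\]
In particular, $\sh_c\approx_\delta m$. Let $c'(x)$ be the vertex of $F_0(x)$, and consider the condition
\begin{equation}\label{eq:rule}
 F_{i+1}(x)=F_0(x)\cup\bigcup_{y\in N(x)}\bigl([c'(x),c'(y)]\cup F_i(y)\bigr)
 \qquad(0\leq i<R).
\end{equation}
This is a property of the $\Lambda$-colored star at $x$. Applying $c$ to \eqref{eq:recursion} shows that every star of $(G,\sh_c)$ has this property. So the set $U\subseteq X'$ on which \eqref{eq:rule} fails has measure at most $\delta$.

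We claim that $F_i(x)=c'(T_i(x))$ whenever $0\leq i\leq R$ and $\dist(x,U)\geq i$. For $i=0$ this is the definition of $c'$. If $\dist(x,U)\geq i+1$, then \eqref{eq:rule} holds at $x$, and by induction $F_i(y)=c'(T_i(y))$ for all $y\in N(x)$. By \eqref{eq:recursion}, the right side of \eqref{eq:rule} is then $c'(T_{i+1}(x))$, as claimed.

Thus $m=\sh_{c'}$ outside $B_{R-1}(U)$, a set of measure at most $(d+1)^{R-1}\delta$ by Lemma~\ref{lem:standard}(i). Since $1+(d+1)^{R-1}\leq M$, the lemma follows.
\end{proof}

\subsection{Ball sizes and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
 R=r+1,\qquad M=(d+1)^R,\qquad \Sigma=[k]\times[M^2],\qquad K=|\Lambda(\Sigma,R)|,
\]
and let $\delta>d_H(\calS_K(G),\calS_K(G'))$. Given a coloring $f\colon X\to[k]$, use Lemma~\ref{lem:standard}(ii) to refine it to a coloring $c=(f,s)\colon X\to\Sigma$ that is injective on every ball of radius $R$. Lemma~\ref{lem:shadow} provides $c'=(f',s')\colon X'\to\Sigma$ with $\sh_c\approx_{M\delta}\sh_{c'}$.

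We first show that $c'$ is injective on most balls of radius $R$. Let $v(G)=\E_\nu|B_R(x)|$. The last entry of $\sh_c(x)$ has $|c(B_R(x))|\leq M$ vertices, and likewise for $c'$. Therefore
\begin{equation}\label{eq:volume}
 v(G)=\E_\nu|c(B_R(x))|\leq\E_{\nu'}|c'(B_R(x))|+M^2\delta\leq v(G')+M^2\delta.
\end{equation}
The two ends of \eqref{eq:volume} involve no coloring, and the assumption on $\delta$ is symmetric in $G$ and $G'$. So we also have $v(G')\leq v(G)+M^2\delta$. Together with the first inequality in \eqref{eq:volume}, this gives
\[
 \E_{\nu'}\bigl(|B_R(x)|-|c'(B_R(x))|\bigr)\leq2M^2\delta.
\]
The integrand is a non-negative integer. Hence $c'$ is injective on $B_R(x)$ for all $x$ outside a set of measure at most $2M^2\delta$.

For $(F_0,\dots,F_R)\in\Lambda$, take the induced ball of radius $r$ in $F_R$ around the vertex of $F_0$, and color each of its vertices by its first coordinate. Let $D(F_0,\dots,F_R)$ be the resulting rooted colored isomorphism type. (We apply $D$ only to shadows, for which $F_0\subseteq F_R$.) Since $R=r+1$, the graph $T_R(x)$ contains every edge induced on $B_r(x)$. A coloring that is injective on $B_R(x)$ maps $T_R(x)$ isomorphically onto its image, so in that case $D$ recovers the $k$-colored ball of radius $r$ at $x$ from the shadow. Consequently,
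\[
 \gamma_{r,G,f}=D\circ\sh_c\;\approx_{M\delta}\;D\circ\sh_{c'}\;\approx_{2M^2\delta}\;\gamma_{r,G',f'},
\]
and $d_{\TV}(\tau_r(G,f),\tau_r(G',f'))\leq3M^2\delta$. As $f$ was arbitrary, \eqref{eq:main} follows on exchanging $G$ and $G'$, taking closures, and letting $\delta$ decrease to $d_H(\calS_K(G),\calS_K(G'))$.

In the other direction, a star is a function of the ball of radius one, so
\[
 d_H\bigl(\calS_k(G),\calS_k(G')\bigr)\leq d_H\bigl(\calQ_{k,1}(G),\calQ_{k,1}(G')\bigr).
\]
Hence all the sequences $\calS_k(G_n)$ are Cauchy if and only if all the sequences $\calQ_{k,r}(G_n)$ are. Completeness of $d_H$ finishes the proof.
\end{proof}

\begin{remark}
The use of symmetry after \eqref{eq:volume} is essential. The hexagon covers the triangle, so it realizes every colored star distribution of the triangle, although their balls of radius one differ.
\end{remark}

\section{Colored cherries}\label{sec:cherry}

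\subsection{Cherry statistics}

Let $f\colon X\to[k]$ be a coloring. Choose a root $x\sim\nu$ and then a uniformly random set of $\min\{2,\deg(x)\}$ neighbours of $x$, called the leaves. The resulting \emph{cherry} consists of the color of the root and the multiset of colors of the leaves. Let $\chi(G,f)$ be its law, and let $\calC_k(G)$ be the closure of the set of these laws over all $f$.

\begin{theorem}[Cherry theorem]\label{thm:cherry}
For every $k\geq1$ there is $L=L(d,k)$ such that any two graphings satisfy
\[
 d_H\bigl(\calC_k(G),\calC_k(G')\bigr)
 \leq d_H\bigl(\calS_k(G),\calS_k(G')\bigr)
 \leq 4d^3\,d_H\bigl(\calC_L(G),\calC_L(G')\bigr).
\]
A sequence of graphings $(G_n)$ converges locally-globally if and only if $\calC_k(G_n)$ converges for every $k\geq1$.
\end{theorem}

The last assertion follows from the inequalities, Theorem~\ref{thm:main} and completeness. The first inequality holds because $\chi(G,f)$ is the image of $\sigma(G,f)$ under a fixed Markov kernel, and such a kernel does not increase total variation distance.

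\subsection{From cherries to stars}

\begin{proof}[Proof of the second inequality]
Put $\Sigma=[k]\times[(d+1)^2]$. We use as colors the pairs $(a,A)$ with $a\in\Sigma$, $A\subseteq\Sigma$ and $|A|\leq d$. Let $L$ be their number, and let $\delta>d_H(\calC_L(G),\calC_L(G'))$.

Refine a given coloring $f\colon X\to[k]$ to $c=(f,s)\colon X\to\Sigma$, injective on all balls of radius one, and set $m(x)=(c(x),c(N(x)))$. Choose a coloring $m'=(c',A')$ of $G'$ with
\[
 d_{\TV}\bigl(\chi(G,m),\chi(G',m')\bigr)\leq\delta,
\]
and let $f'$ be the first coordinate of $c'$. Looking at roots gives $m\approx_\delta m'$.

In every cherry of $(G,m)$, the $\Sigma$-colors of the leaves are distinct and belong to the set carried by the root. Let $U\subseteq X'$ be the set of roots at which some cherry of $(G',m')$ lacks this property. At each root there are at most $d^2$ choices of leaves, all equally likely, so $\nu'(U)\leq d^2\delta$. For $x\notin U$, the coloring $c'$ maps $N(x)$ injectively into $A'(x)$. Let $W$ be the set of $x\notin U$ for which this injection is not onto. Then
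\[
 1_W(x)\leq|A'(x)|-\deg(x)+d\,1_U(x)\qquad\text{for all }x\in X'.
\]
Write $\Delta(G)=\E_\nu\deg(x)$. Since $m\approx_\delta m'$, we have $\E_{\nu'}|A'(x)|\leq\Delta(G)+d\delta$, and hence
\[
 0\leq\nu'(W)\leq\Delta(G)-\Delta(G')+(d+d^3)\delta.
\]
In particular $\Delta(G')-\Delta(G)\leq(d+d^3)\delta$. By symmetry the same bound holds for $\Delta(G)-\Delta(G')$, so $\nu'(W)\leq2(d+d^3)\delta$.

A pair $(a,A)$ determines a star with root $a$ and one leaf for each element of $A$, all colored by their first coordinates. This rule sends $m(x)$ to $\st_{G,f}(x)$ for every $x\in X$, and $m'(x)$ to $\st_{G',f'}(x)$ for every $x\in X'\setminus(U\cup W)$. As $d\geq2$, we obtain
\[
 d_{\TV}\bigl(\sigma(G,f),\sigma(G',f')\bigr)\leq(1+d^2+2d+2d^3)\delta\leq4d^3\delta.
\]
To conclude, exchange $G$ and $G'$, take closures, and let $\delta$ decrease to $d_H(\calC_L(G),\calC_L(G'))$.
\end{proof}

\end{document}
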